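# Non-autonomous basins without normal forms: a short proof of the Abate–Abbondandolo–Majer theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abate, Abbondandolo and Majer proved that the abstract basin of a uniformly contracting sequence of holomorphic maps is biholomorphic to $\mathbb C^d$ if the diagonal entries of the linear parts satisfy an asymptotic ordering condition. We give a short, self-contained proof by induction on the dimension. After a diagonal rescaling, the contraction principle yields an invariant vector field. Straightening this field exhibits the basin as an affine line bundle over a basin of one dimension less, and Taylor approximation trivializes the bundle. No formal conjugacies, higher jets or polynomial automorphisms are used.

## 1. Introduction

Let $B_r\subset\mathbb C^d$ be the open ball of radius $r$ about $0$, and let $B=B_1$. Consider holomorphic maps $f_n:B\to B$, $n\ge0$, such that

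$$\nu|z|\le |f_n(z)|\le\lambda|z|\qquad(z\in B),\tag{1}$$

where $0<\nu\le\lambda<1$. The *abstract basin* $W(f)$ of Fornæss and Stensønes [FS] is the complex manifold of sequences $(z_n)_{n\ge m}$ with $z_{n+1}=f_n(z_n)$. Two sequences are identified if they eventually agree.

We prove the main theorem of [AAM] (Theorems 1 and 7.1 there).

**Theorem 1.** *Assume (1), and assume that each $L_n=Df_n(0)$ is lower triangular, with diagonal entries $\lambda_n(1),\dots,\lambda_n(d)$. Suppose that for every $\theta>1$ there is $C(\theta)$ such that*

$$\Big(\max_{k}\prod_{m=n}^{n+\ell-1}|\lambda_m(k)|\Big)\Big(\max_{i\le j}\prod_{m=n}^{n+\ell-1}\frac{|\lambda_m(j)|}{|\lambda_m(i)|}\Big)\le C(\theta)\,\theta^n\lambda^\ell\qquad(n,\ell\ge0).\tag{2}$$

*Then $W(f)$ is biholomorphic to $\mathbb C^d$. In fact, it suffices that (2) hold for the single value*

$$\theta=\exp\frac{(\log\lambda)^2}{96\,d\,\log(1/\nu)}.$$

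Using the same $\lambda$ in (1) and (2) loses nothing, since both conditions persist when $\lambda$ is increased. In Section 5 we also deduce the second main theorem of [AAM], on stable manifolds.

### Previous results

The conclusion $W(f)\cong\mathbb C^d$ is due to Sternberg [S] and Rosay–Rudin [RR] for a constant sequence, and to Wold [W] when $\lambda^2<\nu$. Jonsson and Varolin [JV] proved it for stable manifolds of Oseledec regular points. Peters [P] proved it under the pointwise version of (2), that is, with $C(\theta)\theta^n$ replaced by $1$. Other sufficient conditions appear in [AM, PS] and in the survey [A+].

Bera and Verma [BV] later showed that (1) alone suffices, settling Bedford's conjecture in a 46-page paper. Their theorem contains Theorem 1. We neither use nor reprove it.

The proofs in [RR, JV, P, AAM] share a normal form scheme with three parts:

- solve the conjugacy equations degree by degree, up to a degree that grows with $\log\nu/\log\lambda$;
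- control the degrees and growth of long compositions of the resulting triangular polynomial automorphisms;
- pass from a conjugacy of jets to a convergent conjugacy.

To work under (2), [AAM] also needs a control lemma for subexponential sequences and a combinatorial estimate for conjugation operators on spaces of homogeneous polynomials.

### What is new

Our contribution is the proof, which uses none of these ingredients. It has two parts.

1. Under a pointwise inequality on the linear parts, one factor $\mathbb C$ can be split off at a time (Section 3). This also proves the theorems of Rosay–Rudin and Peters without normal forms.
2. An explicit diagonal change of coordinates turns the asymptotic condition (2) into that pointwise inequality (Section 4). This also gives the explicit value of $\theta$ above.

The tools are the Cauchy estimates, the inverse function theorem, the contraction principle and local flows of holomorphic vector fields.

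Several of the individual devices are classical. Lemma 2 is an invariant section argument in the spirit of [HPS]. Lemma 3 is the Mittag-Leffler method, and identifying a basin by trivializing a bundle with fibre $\mathbb C$ occurs in Ueda's work on semi-attractive fixed points [U]. Averaging the diagonal of a triangular system and damping its off-diagonal entries are standard for linear differential equations [Ad]. A related passage from average to pointwise domination is the "directing" of trains in [A+]. Exponential shrinking of the charts is used in [AAM].

## 2. Conventions

We use the Euclidean norm and its operator norm. Sections 2–4 hold verbatim for the maximum norm, which is used in parts of [AAM].

Call a sequence of holomorphic maps $f_n$ fixing $0\in\mathbb C^d$ *uniform* if the maps are defined and uniformly bounded on a common ball, and the matrices $L_n=Df_n(0)$ have uniformly bounded inverses. The Cauchy estimates then give, uniformly in $n$ as $z\to 0$,

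$$f_n(z)=L_nz+O(|z|^2),\qquad Df_n(z)^{\pm1}=L_n^{\pm1}+O(|z|).\tag{3}$$

By (3) and the inverse function theorem, the $f_n$ are injective on a common ball, and termwise inverses and compositions of uniform sequences are uniform.

Call a uniform sequence *contracting* if $\sup_n\|L_n\|<1$. An *orbit* of such a sequence is a solution $(z_n)_{n\ge m}$ of $z_{n+1}=f_n(z_n)$ that tends to $0$. Let $W(f)$ be the set of *tails* of orbits, that is, orbits modulo eventual equality.

For small $r$, the $f_n$ map $B_r$ injectively into itself and contract it uniformly. Let $U_n\subset W(f)$ consist of the tails of the orbits starting in $B_r$ at time $n$. The sets $U_n$ increase to $W(f)$, and the bijections $z_n:U_n\to B_r$ are the charts of $W(f)$. This complex manifold does not depend on $r$, and it is unchanged if finitely many $f_n$ are discarded. A sequence satisfying (1) is contracting, and $W(f)$ is then its abstract basin.

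If $(h_n)$ is uniform and $Dh_n(0)=I$, then $g_n=h_{n+1}^{-1}\circ f_n\circ h_n$ is contracting and has the same linear parts as $f_n$. The map $(z_n)\mapsto(h_n(z_n))$ is a biholomorphism $W(g)\to W(f)$.

## 3. Induction on the dimension

Write $z=(x,t)\in\mathbb C^{d-1}\times\mathbb C$, and let $e=(0,1)$ be the last basis vector.

**Lemma 2.** *Let $(f_n)$ be contracting. Suppose that $L_ne=\mu_ne$ and*

$$\sup_n|\mu_n|\,\|L_n\|\,\|L_n^{-1}\|<1.$$

*Then there is a uniform sequence $(h_n)$ with $Dh_n(0)=I$ such that $g_n=h_{n+1}^{-1}\circ f_n\circ h_n$ has the form*

$$g_n(x,t)=\big(\bar g_n(x),\ \mu_nt+c_n(x)\big).\tag{4}$$

*Proof.* Put $A_n(z)=\mu_nDf_n(z)^{-1}$, so that $A_n(0)e=e$. By (3) and the hypothesis, there are $r>0$, $q<1$ and $C$ such that $f_n(B_r)\subset B_r$ and

$$\|A_n(z)\|\,|f_n(z)|\le q|z|,\qquad |A_n(z)e-e|\le C|z|$$

for all $n$ and all $z\in B_r$.

Consider the Banach space of sequences $u=(u_n)$ of holomorphic maps $B_r\to\mathbb C^d$ with finite norm $\sup_{n}\sup_{z\ne0}|u_n(z)|/|z|$. By the two inequalities above,

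$$(Tu)_n(z)=A_n(z)\big(e+u_{n+1}(f_n(z))\big)-e$$

defines a $q$-contraction of this space into itself. Let $u$ be its fixed point. The vector fields $X_n=e+u_n$ are uniformly bounded on $B_r$ and satisfy

$$X_n(0)=e,\qquad Df_n(z)X_n(z)=\mu_nX_{n+1}(f_n(z)).\tag{5}$$

Let $h_n(x,t)$ be the image of $(x,0)$ under the flow of $X_n$ at complex time $t$:

$$\partial_th_n=X_n\circ h_n,\qquad h_n(x,0)=(x,0).$$

Since the $X_n$ are uniformly bounded, the $h_n$ are holomorphic on a common ball and take values in $B_r$. Also $Dh_n(0)=I$, so $(h_n)$ is uniform. The map $h_n$ carries the constant field $e$ to $X_n$. In the new coordinates, (5) therefore reads $\partial_tg_n=\mu_ne$, which is (4). ∎

The sequence $(\bar g_n)$ in (4) is again contracting, because $D\bar g_n(0)^{\pm1}$ is the upper left block of $Dg_n(0)^{\pm1}$. When $d=1$, its basin is the point $\mathbb C^0$.

**Lemma 3.** *Let $(g_n)$ be a contracting sequence of the form (4). If $W(\bar g)\cong\mathbb C^{d-1}$, then $W(g)\cong\mathbb C^d$.*

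*Proof.* Identify $W(\bar g)$ with $\mathbb C^{d-1}$ so that the zero orbit is the origin. Let $x_n:U_n\to\mathbb C^{d-1}$ be its charts. Since the open sets $U_n$ increase to $\mathbb C^{d-1}$, there are closed balls $K_n\subset U_n$ about $0$ whose radii increase to infinity. Put $M_n=\mu_0\cdots\mu_{n-1}$. By Taylor expansion, choose polynomials $P_n$ such that

$$\rho_n:=\frac{c_n\circ x_n}{M_{n+1}}-P_n\qquad\text{satisfies}\qquad|\rho_n|\le2^{-n}\ \text{ on }K_n.$$

A point of $W(g)$ consists of a point $p\in\mathbb C^{d-1}$ and the tail of a solution of

$$t_{n+1}=\mu_nt_n+c_n(x_n(p)).$$

Every solution is allowed: it tends to $0$ because $\sup|\mu_n|<1$ and $c_n(x_n(p))\to0$. In the variable

$$\tau_n=\frac{t_n}{M_n}-\sum_{k<n}P_k(p),$$

the recursion becomes $\tau_{n+1}=\tau_n+\rho_n(p)$. Hence $\tau=\lim\tau_n$ exists, and for all large $m$

$$\tau=\tau_m+\sum_{n\ge m}\rho_n(p).\tag{6}$$

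For fixed $p$, each $\tau\in\mathbb C$ thus comes from exactly one tail. So $(p,\tau):W(g)\to\mathbb C^d$ is a bijection. Near any point of $W(g)$, the functions $(p,\tau_m)$ are holomorphic coordinates for large $m$. The series in (6) converges uniformly on $K_m$, so $(p,\tau)$ is also a local biholomorphism. ∎

Write $L^{[j]}$ for the upper left $j\times j$ block of a matrix $L$.

**Proposition 4.** *Let $(f_n)$ be contracting, with lower triangular linear parts $L_n$ whose diagonal entries $\lambda_n(j)$ satisfy*

$$\sup_n\ |\lambda_n(j)|\,\big\|L_n^{[j]}\big\|\,\big\|(L_n^{[j]})^{-1}\big\|<1\qquad(1\le j\le d).\tag{7}$$

*Then $W(f)\cong\mathbb C^d$.*

*Proof.* The case $d=0$ is trivial. For $d\ge1$ we have $L_ne=\lambda_n(d)e$. By (7) with $j=d$, Lemma 2 gives $W(f)\cong W(g)$ with $g$ as in (4). The linear parts of $(\bar g_n)$ are the matrices $L_n^{[d-1]}$, which satisfy (7) in dimension $d-1$. By induction $W(\bar g)\cong\mathbb C^{d-1}$, and Lemma 3 applies. ∎

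## 4. Proof of Theorem 1

We reduce to Proposition 4 by a diagonal change of coordinates. Set

$$\alpha=\log\frac1\lambda,\qquad \beta=\log\frac1\nu,\qquad \delta=\frac{\alpha}{8d},\qquad \varepsilon=\frac{\delta}{3\beta},\qquad \theta=e^{\alpha\varepsilon/4}.$$

This is the value of $\theta$ in the statement. Define vectors $a_n\in\mathbb R^d$ and a function $\Gamma$ on $\mathbb R^d$ by

$$a_n(j)=\sum_{m<n}\log|\lambda_m(j)|,\qquad \Gamma(v)=\max_kv(k)+\max_{i\le j}\big(v(j)-v(i)\big).$$

The function $\Gamma$ is subadditive and positively homogeneous, and $\Gamma(v)\ge\max_kv(k)$. By (1), the eigenvalues of $L_n$ have modulus in $[\nu,\lambda]$, so $a_{n+1}-a_n\in[-\beta,0]^d$. Condition (2) says that

$$\Gamma(a_{n+\ell}-a_n)\le\log C(\theta)+n\log\theta-\alpha\ell.\tag{8}$$

**Step 1: averaging.** Choose an integer $n_0\ge1$ with $\log C(\theta)\le\alpha\varepsilon n_0/4$, and put $n_{k+1}=n_k+\lceil\varepsilon n_k\rceil$. For $n\ge n_0$, let $b_n\in\mathbb R^d$ agree with $a_n$ at the times $n_k$ and be affine in $n$ between them.

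Apply (8) with $n=n_k$ and $\ell=\lceil\varepsilon n_k\rceil$. Each of the first two terms on the right is at most $\alpha\ell/4$. Dividing by $\ell$, we find that the slopes $s_n=b_{n+1}-b_n$ satisfy

$$\Gamma(s_n)\le-\alpha/2,\qquad s_n\in[-\beta,0]^d.\tag{9}$$

For $n_k\le n<n_{k+1}$ we also have

$$|a_n(j)-b_n(j)|\le\beta(n-n_k)\le\beta\varepsilon n=\delta n/3.\tag{10}$$

**Step 2: rescaling.** Let $\omega(j)=(2d-j)\delta$, and put

$$\sigma_n=a_n-b_n-n\omega,\qquad S_n=\operatorname{diag}\big(e^{\sigma_n(1)},\dots,e^{\sigma_n(d)}\big),\qquad \tilde f_n=S_{n+1}^{-1}\circ f_n\circ S_n.$$

With $\kappa=(d-\frac13)\delta$, inequality (10) gives

$$\|S_n\|\le e^{-\kappa n},\qquad \|S_n^{-1}\|\le e^{2\kappa n}.\tag{11}$$

Thus $\|S_{n+1}^{-1}\|\,\|S_n\|^2$ is bounded. By (3), on a common ball and uniformly in $n$,

$$\tilde f_n(z)=\tilde L_nz+O(|z|^2),\qquad\text{where }\tilde L_n=S_{n+1}^{-1}L_nS_n.$$

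The $(i,j)$ entry of $\tilde L_n$ is that of $L_n$ multiplied by $e^{\sigma_n(j)-\sigma_{n+1}(i)}$. For $i>j$, (10) shows that this exponent is at most $-\delta n/3+O(1)$. Hence $\tilde L_n-D_n\to0$, where $D_n$ is the diagonal part of $\tilde L_n$.

The $j$-th entry $D_n(j)$ of $D_n$ has modulus $e^{s_n(j)+\omega(j)}$. By (9),

$$\Gamma(s_n+\omega)\le\Gamma(s_n)+\Gamma(\omega)\le-\alpha/2+2d\delta=-\alpha/4.$$

Consequently

$$\|D_n\|\le e^{-\alpha/4},\qquad\|D_n^{-1}\|\le e^{\beta},\qquad |D_n(j)|\,\big\|D_n^{[j]}\big\|\,\big\|(D_n^{[j]})^{-1}\big\|\le e^{-\alpha/4}.$$

Since $\tilde L_n-D_n\to0$, the sequence $(\tilde f_n)$ is contracting and satisfies (7) once finitely many terms are discarded. By Proposition 4, $W(\tilde f)\cong\mathbb C^d$.

**Step 3: the basin is unchanged.** If $(w_n)$ is an orbit of $\tilde f$, then $(S_nw_n)$ is an orbit of $f$, since $\|S_n\|\le1$. Conversely, an orbit $(z_n)$ of $f$ is $O(e^{-\alpha n})$ by (1). As $2\kappa<\alpha$, (11) gives $S_n^{-1}z_n\to0$, so $(S_n^{-1}z_n)$ is eventually an orbit of $\tilde f$. This bijection between tails is linear in the charts. Hence $W(f)\cong W(\tilde f)\cong\mathbb C^d$. ∎

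## 5. Stable manifolds

For completeness we deduce Theorem 2 of [AAM]. The argument needs no lower bound on the angles between the iterates of the spaces $E_i$ below.

**Corollary 5.** *Let $F$ be a holomorphic automorphism of a complex manifold. Let $x$ lie in a compact hyperbolic invariant set whose stable bundle $E^s$ has complex rank $d$. Suppose that $E^s(x)=E_1\oplus\dots\oplus E_N$ and that*

$$|DF^n(x)u|^{1/n}\to\bar\lambda_i\quad\text{uniformly on the unit sphere of }E_i,$$

*where the numbers $\bar\lambda_i\in(0,1)$ are distinct. Then the stable manifold $W^s(x)$ is biholomorphic to $\mathbb C^d$.*

*Proof.* We use the following standard consequence of the local stable manifold theorem (see [JV, FS]). After replacing $F$ by an iterate, there are holomorphic embeddings $\varphi_n:B\to W^s(F^n(x))$ with $\varphi_n(0)=F^n(x)$ and $D\varphi_n(0)^{\pm1}$ uniformly bounded, such that the maps $f_n=\varphi_{n+1}^{-1}\circ F\circ\varphi_n$ satisfy (1) and $W^s(x)\cong W(f)$.

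Put $Q_n=L_{n-1}\cdots L_0$ and transport the splitting to $\mathbb C^d$. After reordering, there are $0>\chi_1>\dots>\chi_N$ such that

$$\log|Q_nv|=\log|v|+\chi_in+o(n)\quad\text{uniformly for }v\in E_i\setminus\{0\}.\tag{12}$$

Let $u_1,\dots,u_d$ list bases of $E_1,\dots,E_N$ in this order, and let $\gamma(j)$ be the exponent $\chi_i$ of $u_j$. Put $V_j=\operatorname{span}(u_j,\dots,u_d)$ and $V_{d+1}=0$. After a unitary change of coordinates at each time, $Q_nV_j=\operatorname{span}(e_j,\dots,e_d)$ for all $n$ and $j$. Then the $L_n$ are lower triangular and, in the notation of Section 4,

$$a_n(j)=\log\min\{|Q_nv|:v\in u_j+V_{j+1}\}+O(1).$$

We claim that $a_n(j)=\gamma(j)n+o(n)$. Taking $v=u_j$ gives the upper bound.

For the lower bound, fix $\eta>0$ and write $v\in u_j+V_{j+1}$ as $\sum v_i$ with $v_i\in E_i$. If $u_j\in E_k$, then $|v_k|$ is bounded below by a positive constant independent of $v$. The lines $m\mapsto\log|v_i|+\chi_im$, for $v_i\ne0$, have distinct slopes and cross at fewer than $N^2$ values of $m$. For large $n$, some integer $m\in[n,(1+\eta)n]$ is therefore at distance at least $\eta n/(4N^2)$ from every crossing.

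At this $m$, any two of the lines differ by at least $cn$, where $c>0$ is independent of $v$ and $n$. By (12), one of the lengths $|Q_mv_i|$ is then at least twice the sum of the others, provided $n$ exceeds a bound independent of $v$. Since the matrices $L_n$ are contractions,

$$|Q_nv|\ge|Q_mv|\ge\tfrac12|Q_mv_k|\ge e^{(1+\eta)\gamma(j)n-o(n)}$$

uniformly in $v$. As $\eta$ is arbitrary, the claim follows.

The entries of $\gamma$ are non-increasing, so $\Gamma(\gamma)=\chi_1$. By the claim, for every $\eta>0$ there is $C_\eta$ with

$$\Gamma(a_{n+\ell}-a_n)\le\chi_1\ell+\eta(n+\ell)+C_\eta\qquad(n,\ell\ge0).$$

Taking $\eta\le\min(\log\theta,|\chi_1|/2)$ gives (2), with $\lambda$ increased to $\max(\lambda,e^{\chi_1/2})$. Theorem 1 applies. ∎
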